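\documentclass[12pt,oneside]{amsart}

\usepackage[total={5.5in, 7.5in}]{geometry}
\usepackage[mathscr]{euscript}
\usepackage{bbm}
\usepackage{amsthm,amssymb,amsmath}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\M{\mathscr{M}}
\def\cp{\mathcal{P}}
\def\one{\mathbbm{1}}
\def\eps{\varepsilon}
\def\d{\,\mathrm{d}}

\title{The largest sum-free subsets of dense sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B30; Secondary 11B75, 11N36}

\begin{document}

\begin{abstract}
Erd\H os showed that any $N$ positive integers contain a sum-free subset of size $N/3$, and the best known improvement adds $c\sqrt{\log N}$. We prove that if the integers are at most $N^{1+o(1)}$, then there is a sum-free subset of size $N/3+N^{1-o(1)}$, and that the analogous statement holds for $(k,\ell)$-sum-free sets for every $k<\ell$. The subsets come from Erd\H os' dilation method, and for sum-free sets we find the limit of that method in this range: among sets in $[1,N^{1+\delta}]$, the smallest gain it produces is $N^{1-\theta}$, where $\theta=(\log(1/\delta))^{-1+o(1)}$ as $\delta\to0$. The main idea is that a set with no large sum-free subset must contain many elements with too many prime factors for their size.
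\end{abstract}
\maketitle

\section{Introduction}

A set of integers is \emph{sum-free} if it contains no solution of $x=y_1+y_2$. More generally, for $1\leq k<\ell$, it is \emph{$(k,\ell)$-sum-free} if it contains no solution of $x_1+\dots+x_k=y_1+\dots+y_\ell$. Let $\M_{(k,\ell)}(A)$ be the largest size of a $(k,\ell)$-sum-free subset of $A$, and let $\M_{(k,\ell)}(N)$ be its minimum over all sets $A$ of $N$ positive integers.

Erd\H os~\cite{Erdos} proved that $\M_{(1,2)}(N)\geq N/3$, by an argument that works for all pairs. Put $D=\ell^2-k^2$ and
\[
\Omega=(k/D,\ \ell/D)\subseteq\RR/\ZZ .
\]
This interval has length $1/(k+\ell)$. It is $(k,\ell)$-sum-free, because a sum of $\ell$ of its points minus a sum of $k$ of them lies in $(0,1)$. Hence $\{a\in A: ax\in\Omega\}$ is $(k,\ell)$-sum-free for each $x$, and every set $A$ of $N$ nonzero integers satisfies
\begin{equation}\label{eq:erdos}
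\M_{(k,\ell)}(A)\geq\frac N{k+\ell}+\Delta(A),\qquad
\Delta(A):=\max_{x\in\RR/\ZZ}\sum_{a\in A}\Big(\one_\Omega-\frac1{k+\ell}\Big)(ax).
\end{equation}
Averaging over $x$ gives $\Delta(A)\geq0$. The constant $1/(k+\ell)$ is optimal. This is due to Eberhard, Green and Manners~\cite{EGM} for sum-free sets, to Eberhard~\cite{Eberhard} for $k=1$, and to Jing and Wu~\cite{JW1} in general.

What remains is the size of the \emph{surplus} $\M_{(k,\ell)}(A)-N/(k+\ell)$, and of its analytic counterpart $\Delta(A)$. Jing and Wu~\cite{JW2} formulated the conjecture that the dilation method gives an unbounded surplus for every pair $(k,\ell)$. A surplus of order $\log N/\log\log N$ was obtained by Bourgain~\cite{Bourgain} for $(1,3)$, and by Jing and Wu~\cite{JW1,JW2} for $(k,5k)$ and $(2k,4k)$. For sum-free sets, only the bounded gains of Alon and Kleitman~\cite{AK} and Bourgain~\cite{Bourgain} were known until Bedert~\cite{Bedert} obtained $c\log\log N$. The current bounds are
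\[
\sqrt{\log N}\ll \M_{(1,2)}(N)-\frac N3\ll\frac{N}{\log N},
\]
due to Han and Zhong~\cite{HZ} and to Zhang~\cite{Zhang} respectively.

Much larger surpluses are known for host sets with little additive structure. Bourgain~\cite{Bourgain} gets a power of $N$ whenever $\|\sum_{a\in A}\cos(2\pi ax)\|_1$ is a power of $N$, and Jing and Wu~\cite{JW2} apply this to sets that are close to unions of long geometric progressions. These arguments are weakest for structured sets, such as dense subsets of an interval. No estimate for the $L^1$ norm of the sum in \eqref{eq:erdos} can give more than a power of $\log N$ on that class, since the norm is $O(\log^2N)$ for $A=\{1,\dots,N\}$. Our main result shows that the surplus of a dense set is nevertheless almost linear.

\begin{theorem}\label{thm:main}
For every $k<\ell$ there are $C,\delta_0>0$ with the following property. Let $0<\delta<\delta_0$, and let $M$ be sufficiently large in terms of $k,\ell,\delta$. Then every set $A$ of $N\geq M^{1-\delta}$ nonzero integers in $[-M,M]$ satisfies
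\[
\Delta(A)\geq N\cdot M^{-C\frac{\log\log(1/\delta)}{\log(1/\delta)}}.
\]
In particular, if $A$ consists of $N$ positive integers of size at most $N^{1+o(1)}$, then
\[
\M_{(k,\ell)}(A)\geq\frac N{k+\ell}+N^{1-o(1)}.
\]
\end{theorem}

For sum-free sets the term $N^{1-o(1)}$ cannot be replaced by $cN$, because for each $\eta>0$ there are sets of density $\exp(-O(1/\eta))$ with surplus at most $\eta N$ \cite[Section~2]{Zhang}. Our second theorem shows that the slow decay of the exponent in Theorem~\ref{thm:main} is the true behaviour of $\Delta$, up to the factor $\log\log(1/\delta)$.

\begin{theorem}\label{thm:sharp}
Let $(k,\ell)=(1,2)$. There is an absolute constant $c>0$ such that, for $0<\delta\leq1/10$ and all $M$ sufficiently large in terms of $\delta$, some set $A\subseteq[1,M]$ of $N\geq M^{1-\delta}$ integers satisfies
\[
\Delta(A)\leq N\cdot M^{-\frac{c}{\log(1/\delta)}}.
\]
\end{theorem}

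Thus $N^{1+o(1)}$ is the threshold for the largest element beyond which dilations stop guaranteeing a sum-free surplus of $N^{1-o(1)}$. We also have estimates for very dense sets and for fairly sparse ones. The second of these gives a power of $N$ as long as $M\leq N^{2-c}$.

\begin{theorem}\label{thm:other}
Let $k<\ell$ and $M\geq2$, and let $A$ be a set of $N\geq1$ nonzero integers in $[-M,M]$.
\begin{enumerate}
\item[(i)] If $M\leq RN$ with $R\geq3$, then $\Delta(A)\geq N\cdot R^{-O(\log\log R)}$.
\item[(ii)] In all cases, $\Delta(A)\gg N/(\sqrt M\log M)$.
\end{enumerate}
\end{theorem}

Part (i) has a consequence that does not mention the size of the elements.

\begin{corollary}\label{cor:doubling}
Let $k<\ell$, and let $A$ be a set of $N$ nonzero integers with $|A+A|\leq KN$. Then
\[
\M_{(k,\ell)}(A)\geq\Big(\frac1{k+\ell}+\exp\big(-O(K^2\log^2(2K))\big)\Big)N.
\]
\end{corollary}

These results do not determine the order of $\M_{(1,2)}(N)-N/3$, where the host set is unrestricted. Also, Theorem~\ref{thm:sharp} concerns $\Delta(A)$ only, and does not bound sum-free subsets that are not given by a dilation.

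The proofs look at the sum in \eqref{eq:erdos} near rational points. Consider sum-free sets. If $p\equiv2\pmod3$ is prime, then slightly more than a third of the nonzero multiples of $1/p$ lie in $\Omega$. Alon and Kleitman~\cite{AK} used this for one prime larger than every element of $A$. For smaller $p$ the gain can only be cancelled by an excess of multiples of $p$ in $A$, and we show that such excesses compound over composite moduli. The key step is to move away from the rational point by just enough to remove some of the terms that produce the cancellation. When $A$ is dense, this shows that divisibility by small primes forces divisibility by large ones. Eventually some elements of $A$ need more prime factors than an integer of their size can have. This last count is the one behind Gallagher's larger sieve~\cite{Gallagher}. Averaging over rational translates, with denominators that are powers of $3$, appears in the work of Shakan~\cite{Shakan} and Han and Zhong~\cite{HZ}.

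Section~2 contains the basic inequality and the proofs of Theorem~\ref{thm:other} and Corollary~\ref{cor:doubling}. We prove Theorem~\ref{thm:main} in Section~3 and Theorem~\ref{thm:sharp} in Section~4.

\subsection*{Notation}
We write $X\ll Y$ or $X=O(Y)$ if $|X|\leq CY$, where $C$ may depend on $k$ and $\ell$. In Sections~3 and~4 the parameter $\delta$ is fixed, and $o(1)$ refers to $M\to\infty$. The functions $\mu,\varphi,\tau,\sigma$ are the M\"obius, Euler, divisor and sum-of-divisors functions, $p$ and $p'$ denote primes, and $(q,a)$ is a greatest common divisor. The symbols $\EE$ and $\PP$ refer to a uniformly random $a\in A$. We freely use Mertens' estimates and the prime number theorem in a fixed arithmetic progression.

\section{A divisibility estimate}

Throughout Sections~2 and~3, $A$ is a set of $N$ nonzero integers in $[-M,M]$. Put $\lambda=1/(k+\ell)$ and $f=\one_\Omega-\lambda$, and define
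\[
g(t)=-\frac{f(t)+f(-t)}{2\lambda},\qquad G(x)=\EE\, g(ax),\qquad \eps=\frac{\Delta(A)}{\lambda N}.
\]
Then $G$ has mean zero, and $G\geq-\eps$ everywhere. The function $g$ is even and at most $1$. It equals $1$ on $[-1/D,1/D]$, since $\ell\leq D-1$. For $u\neq0$ let $\Psi(u)=\frac1u\int_0^ug$. The integral of $f$ over any interval is at most $\lambda$ in absolute value, so
\begin{equation}\label{eq:Psi}
\Psi\leq1,\qquad \Psi(u)=1\ \text{ if }|u|\leq\frac1D,\qquad |\Psi(u)|\leq\frac1{2|u|}.
\end{equation}

Let $\cp$ be the set of primes congruent to $-1$ modulo $D$. For $q\geq1$ and $u>0$, put
\[
S(q,u)=\sum_{r \bmod q}\frac1{2u}\int_{-u}^uG\Big(\frac rq+y\Big)\d y .
\]
Since $G\geq-\eps$, we have
\begin{equation}\label{eq:positive}
S(q,u)\geq-q\eps,\qquad \sum_{d\mid q}\mu(q/d)S(d,u)\geq-\varphi(q)\eps .
\end{equation}
Indeed, the second sum is the part of $S(q,u)$ with $(r,q)=1$.

\begin{lemma}\label{lem:formula}
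Let $q$ be a product of distinct primes in $\cp$, and write $q_a=q/(q,a)$. Then
\[
S(q,u)=\EE\ (q,a)\,\mu(q_a)\,\Psi(q_aau).
\]
\end{lemma}

\begin{proof}
We have $\widehat g(0)=0$, and for $n\neq0$,
\begin{equation}\label{eq:fourier}
\widehat g(n)=\frac{\sin(2\pi nk/D)-\sin(2\pi n\ell/D)}{2\pi\lambda n}.
\end{equation}
If $h\mid q$, then $h\equiv\mu(h)\pmod D$, and so $h\widehat g(hn)=\mu(h)\widehat g(n)$. Comparing Fourier coefficients gives $\sum_{r\bmod h}g(t+r/h)=\mu(h)g(ht)$ for almost every $t$. As $r$ runs modulo $q$, the point $ar/q$ visits each multiple of $1/q_a$ exactly $(q,a)$ times. Therefore
\[
\sum_{r\bmod q}g\Big(ay+\frac{ar}q\Big)=(q,a)\,\mu(q_a)\,g(q_aay)
\]
for almost every $y$. Now average over $y$ and $a$.
\end{proof}

We will use the factorization
\begin{equation}\label{eq:factor}
(q,a)\,\mu(q_a)=\prod_{p\mid q}\big((p+1)\one_{p\mid a}-1\big).
\end{equation}
The next proposition says that, when $\eps$ is small, each prime in $\cp$ roughly doubles the expected number of multiples in $A$.

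\begin{proposition}\label{prop:bias}
If $q$ is a product of distinct primes in $\cp$, then
\[
\PP(q\mid a)\geq\prod_{p\mid q}\frac2{p+1}-\eps .
\]
\end{proposition}

\begin{proof}
Take $u=1/(DMq)$. For every $d\mid q$, all the values of $\Psi$ in the formula for $S(d,u)$ equal $1$. By \eqref{eq:factor} and the second inequality in \eqref{eq:positive},
\[
\EE\prod_{p\mid d}\big((p+1)\one_{p\mid a}-2\big)\geq-\varphi(d)\eps\qquad(d\mid q).
\]
For $d=1$ the left side equals $1$. Multiply by $\tau(q/d)$ and sum over $d\mid q$. Since $\sum_{d\mid q}\tau(q/d)\varphi(d)=\sigma(q)$, we get $\sigma(q)\PP(q\mid a)\geq\tau(q)-\sigma(q)\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
(i) Let $j$ be minimal with $(4/3)^j\geq2R+1$, and let $q$ be the product of the first $j$ primes in $\cp$. Then $\log q\ll j\log j\ll\log R\log\log R$. Since $A\subseteq[-M,M]\setminus\{0\}$, we have $\PP(q\mid a)\leq2R/q$. As $2p/(p+1)\geq4/3$, Proposition~\ref{prop:bias} gives $\eps\geq((4/3)^j-2R)/q\geq1/q$.

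(ii) The sum in \eqref{eq:erdos} takes values in $\lambda\ZZ$, has mean zero, and is negative near $0$. So $\Delta(A)\geq\lambda$, and we may assume that $M$ is large and $N\geq800D\sqrt M$. We may also assume that $\eps\leq1/(10\sqrt M)$.

Let $u=1/(DM)$, and let $p\in\cp$ with $\sqrt M/2<p\leq\sqrt M$. At most $N/20$ elements of $A$ have $|a|\leq N/40$, and by \eqref{eq:Psi} all the others have $|\Psi(pau)|\leq1/20$. Lemma~\ref{lem:formula} and Proposition~\ref{prop:bias} give
\begin{align*}
S(p,u)-S(1,u)&=p\,\PP(p\mid a)-\EE\,\one_{p\nmid a}\Psi(pau)-1\\
&\geq\Big(\frac43-\frac1{10}\Big)-\frac1{10}-1>\frac1{10}.
\end{align*}
We now add up the contributions of disjoint arcs, as in lower bounds for $L^1$ norms of large sieve type (compare~\cite{Vaughan}). The fractions $r/p$, with $p$ as above and $1\leq r<p$, are at distance at least $1/M>2u$ from one another. Since $G+\eps\geq0$,
\[
\eps=\int_{\RR/\ZZ}(G+\eps)\geq\sum_p2u\big(S(p,u)-S(1,u)\big)\gg\frac1M\cdot\frac{\sqrt M}{\log M}.\qedhere
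\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:doubling}]
Green and Ruzsa \cite[Theorem~1.4]{GR} proved that a finite set $B\subseteq\ZZ$ with $|B+B|\leq K'|B|$ is Freiman $\ell$-isomorphic to a subset of $[1,(16\ell K')^{12K'^2}|B|]$. Apply this to $B=A\cup\{0\}$ with $K'=K+1$, and translate the image so that $0$ is mapped to $0$. Padding the shorter side of the equation with $\ell-k$ zeros shows that $\M_{(k,\ell)}(A)$ is preserved. The image of $A$ consists of nonzero integers in $[-RN,RN]$ with $\log R\ll K^2\log(2K)$, so Theorem~\ref{thm:other}(i) applies.
\end{proof}

\section{When $A$ is dense}

The factor $\tau(q)$ gained in Proposition~\ref{prop:bias} is too small to compete with a density of $M^{-\delta}$. In this section we gain more by choosing $u$ carefully.

Let $\delta$ be small in terms of $k$ and $\ell$, suppose that $N\geq M^{1-\delta}$, and put
\[
L=\frac1{\varphi(D)}\log\frac1{2\sqrt\delta},\qquad \theta=\frac{8\log L}{L},\qquad Q=M^\theta .
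\]
As $\delta$ is small, we have
\begin{equation}\label{eq:small}
2\sqrt\delta\leq\theta\leq1,\qquad L\sqrt\delta\leq2,\qquad 8\log L>3\varphi(D).
\end{equation}
Let $\cp'=\cp\cap(M^{2\delta},M^{\sqrt\delta}]$, so that $\sum_{p\in\cp'}1/p=L+o(1)$. Let $\mathcal Q$ be the set of squarefree $q\leq Q$ all of whose prime factors lie in $\cp'$, including $q=1$. Each $q\in\mathcal Q$ has at most $1/\delta$ prime factors. Hence $\tau(q)$ is bounded in terms of $\delta$, and $\sigma(q)=(1+o(1))q$.

We measure divisibility in $A$ by
\[
\gamma(q)=q\,\PP(q\mid a).
\]
Note that $\gamma(1)=1$. Since $\sum_{p\mid a}\log p\leq\log M$ for every $a\in A$, we have
\begin{equation}\label{eq:budget}
\sum_{p\nmid q}\frac{\log p}p\,\gamma(pq)\leq\gamma(q)\log M\qquad\text{for every }q .
\end{equation}
The following lemma is where the density of $A$ is used.

\begin{lemma}\label{lem:transfer}
Suppose that $\eps\leq Q^{-4}$ and that $M$ is large. If $q\in\mathcal Q$ and $p\in\cp\cap(Q,Q^2]$, then
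\[
\gamma(pq)\geq\frac12\sum_{d\mid q}\gamma(d).
\]
\end{lemma}

\begin{proof}
Let $d\mid q$ and $u=1/(DMp)$, and write $d_a=d/(d,a)$. We evaluate $S(pd,u)$ by Lemma~\ref{lem:formula}, dividing the elements of $A$ into three types.

First suppose that $p\mid a$. Then $(pd)_a=d_a<p$, so the value of $\Psi$ is $1$. These elements contribute $p\,\EE\,\one_{p\mid a}(d,a)\mu(d_a)$.

Next suppose that $p\nmid a$ and $d\mid a$. Then $(pd)_a=p$, and the value of $\Psi$ is again $1$. Since $d\,\PP(pd\mid a)\leq2M/(pN)=o(1)$, these elements contribute $-\gamma(d)+o(1)$.

Finally suppose that $p\nmid a$ and $d_a=h>1$. Then $h>M^{2\delta}$, $(pd)_a=ph$, and $a$ is a multiple of $d/h$. By \eqref{eq:Psi}, the elements with a given $h$ contribute in absolute value at most
\[
\frac1N\sum_{\substack{0<|a|\leq M\\ (d/h)\mid a}}\frac dh\cdot\frac{DM}{2h|a|}\leq\frac{DM(1+\log M)}{hN}\leq DM^{-\delta}(1+\log M)=o(1).
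\]
There are boundedly many values of $h$.

By \eqref{eq:positive} we have $S(pd,u)\geq-Q^3\eps=-o(1)$. It follows that
\[
p\,\EE\,\one_{p\mid a}(d,a)\mu(d_a)\geq\gamma(d)-o(1),
\]
uniformly in $p$ and $d$. Sum this over $d\mid q$. By \eqref{eq:factor},
\[
\sum_{d\mid q}(d,a)\mu(d_a)=\prod_{p'\mid q}(p'+1)\one_{p'\mid a}=\sigma(q)\one_{q\mid a},
\]
so $(1+o(1))\gamma(pq)\geq\sum_{d\mid q}\gamma(d)-o(1)$. The last sum is at least $\gamma(1)=1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that $\eps>Q^{-4}$ for large $M$. Indeed, we then have $\Delta(A)\geq NM^{-5\theta}$, and $\theta\ll\log\log(1/\delta)/\log(1/\delta)$. The last assertion of the theorem follows from \eqref{eq:erdos} on letting $\delta$ tend to $0$.

Suppose that $\eps\leq Q^{-4}$. The sum of $(\log p)/p$ over $p\in\cp\cap(Q,Q^2]$ is $(\theta/\varphi(D)+o(1))\log M$. Thus Lemma~\ref{lem:transfer} and \eqref{eq:budget} give
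\begin{equation}\label{eq:divisorsum}
\sum_{d\mid q}\gamma(d)\leq\frac{3\varphi(D)}\theta\,\gamma(q)\qquad(q\in\mathcal Q).
\end{equation}
In particular $\gamma(q)>0$ for all $q\in\mathcal Q$. We will find a modulus that violates \eqref{eq:divisorsum}.

Define $m$ on $\mathcal Q$ by
\[
m(q)=\prod_{p\mid q}\frac{2\log M}{L\log p},
\]
and choose $q\in\mathcal Q$ for which $\gamma(q)/m(q)$ is minimal. We claim that $q>Q^{1/2}$. If not, then by \eqref{eq:small} we have $pq\in\mathcal Q$ for every $p\in\cp'$ not dividing $q$. Minimality gives $\gamma(pq)\geq m(p)\gamma(q)$, and then \eqref{eq:budget} yields
\[
\log M\geq\sum_{p\in\cp',\ p\nmid q}\frac{\log p}p\cdot\frac{2\log M}{L\log p}=(2+o(1))\log M.
\]
This is false, so the claim holds.

Minimality also gives $\gamma(d)\geq\gamma(q)/m(q/d)$ for each $d\mid q$. By \eqref{eq:small} we have $m(p)\geq1$ on $\cp'$. Using $1+t\geq e^{t/2}$ for $0\leq t\leq1$, we obtain
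\[
\frac1{\gamma(q)}\sum_{d\mid q}\gamma(d)\geq\prod_{p\mid q}\Big(1+\frac1{m(p)}\Big)\geq\exp\Big(\frac{L\log q}{4\log M}\Big)\geq e^{L\theta/8}=L .
\]
Together with \eqref{eq:divisorsum}, this gives $8\log L=L\theta\leq3\varphi(D)$, contrary to \eqref{eq:small}.
\end{proof}

\section{When $A$ is polynomially sparse}

In this section we prove Theorem~\ref{thm:sharp}. As in \cite{EGM,Zhang}, we construct a weight that favours highly divisible integers, and then sample a set from it. The weight is an average of exponential weights on the multiples of a random integer $d$. (The exponential weight on the real line is the subject of \cite{FGY}.) Section~3 shows that $d$ must have many prime factors. To keep $d$ from becoming too large, we also let the length scale of the exponential vary, over a range of ratio at most $M^{\delta/4}$.

Now $(k,\ell)=(1,2)$, so $\Omega=(1/3,2/3)$ and $g=-3f$. Let $\chi$ be the nontrivial character modulo $3$. By \eqref{eq:fourier}, $\widehat g(n)$ is a constant multiple of $\chi(n)/n$. Hence, for every $h\geq1$ and almost every $t$,
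\begin{equation}\label{eq:allh}
\sum_{r\bmod h}g(t+r/h)=\chi(h)g(ht).
\end{equation}
For $u\neq0$, summing a geometric series gives
\[
\Phi(u):=\int_0^\infty e^{-t}g(ut)\d t=1-\frac3{1+2\cosh(1/(3u))}.
\]
So $0\leq\Phi\leq1$, and $\Phi$ is a decreasing function of $|u|$.

\begin{lemma}\label{lem:ray}
Let $x=r/q+y$, where $(r,q)=1$ and $y\neq0$. Let $d$ be a positive integer, let $Y\geq1$, and put $h=q/(q,d)$. Then
\[
\frac dY\sum_{n\geq1,\ d\mid n}e^{-n/Y}g(nx)=\frac{\chi(h)}h\Phi(hYy)+O\Big(\frac{dq}Y+dq|y|\Big).
\]
\end{lemma}

\begin{proof}
The multiples of $d$ form $h$ classes modulo $dh$. On each class $nr/q$ has a constant value $\xi\in\RR/\ZZ$, and each multiple of $1/h$ occurs once as $\xi$. The function $t\mapsto e^{-t/Y}g(\xi+ty)$ has total variation $O(1+Y|y|)$ on $[0,\infty)$. Hence $dh/Y$ times its sum over the class equals
\[
\int_0^\infty e^{-t}g(\xi+tYy)\d t+O\Big(\frac{dh}Y+dh|y|\Big).
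\]
Average over the $h$ classes and apply \eqref{eq:allh}.
\end{proof}

We next choose the distribution of $d$. Put
\[
\rho=\delta/10,\qquad J=\lceil\log_2(1/\delta)\rceil,\qquad Q=M^{c_0/J},
\]
where $c_0\leq1/100$ is a small positive absolute constant. Divide the primes up to $Q$ into the classes
\[
\cp_0=\{p\leq\log M\},\qquad \cp_j=\{p>\log M:\ Q^{2^{-j}}<p\leq Q^{2^{1-j}}\}\quad(j\geq1).
\]
Only classes with $j\ll\log\log M$ can be nonempty, and we ignore the empty ones. Let $b_j=2^j$ for $1\leq j\leq J$, and $b_j=2^J(j-J)^2$ for $j>J$. In this section $m$ is the completely multiplicative function with
\[
m(p)=\begin{cases}p^\rho&\text{if }p\in\cp_0,\\ 100\,b_j&\text{if }p\in\cp_j,\ j\geq1,\\ 0&\text{if }p>Q.\end{cases}
\]
For large $M$ we have $m(n)\leq n^\rho$ for all $n$. Let $\nu$ be the probability distribution on the positive integers with $\nu(d)$ proportional to $m(d)/d$. Under $\nu$ the exponents of different primes are independent, and
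\begin{equation}\label{eq:nu}
\nu(d)\leq\frac{m(d)}d,\qquad \sum_{d:\ b\mid d}\nu(d)=\frac{m(b)}b.
\end{equation}
The mean of $\log d$ is
\[
\sum_{p\leq Q}\frac{m(p)\log p}{p-m(p)}\ll\sum_{j\geq1}b_j2^{-j}\log Q+o(\log M)\ll J\log Q+o(\log M).
\]
If $c_0$ is small enough, Markov's inequality therefore gives
\begin{equation}\label{eq:markov}
\sum_{d\leq M^{1/10}}\nu(d)\geq\frac12.
\end{equation}

The next lemma provides the distribution of the length scale. All measures below are finite signed measures on $[0,\infty)$. We write $[t]$ for the unit mass at $t$, and $\|\cdot\|$ for total variation. Given a positive measure $P$, we write $E\preceq P$ if $\int\phi\d|E|\leq\int\phi\d P$ for every nonnegative nonincreasing function $\phi$ on $[0,\infty)$. This relation is compatible with sums. It is also compatible with convolutions, since integrating the translates of $\phi$ against a positive measure gives another such function. For $q\leq Q$ put
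\[
\kappa_q=\sum_{h\mid q}\frac{\chi(h)}{m(h)}\,[\log h].
\]
Then $\kappa_{qq'}=\kappa_q*\kappa_{q'}$ when $(q,q')=1$.

\begin{lemma}\label{lem:smooth}
There is a positive measure $\Gamma$ on $[0,\frac\delta4\log M]$, with $\frac12\leq\|\Gamma\|\leq1$, such that for every $q\leq Q$ we can write
\[
\kappa_q*\Gamma=P_q+E_q,\qquad P_q\geq0,\qquad E_q\preceq\tfrac1{10}P_q .
\]
\end{lemma}

\begin{proof}
We use one factor for $j=0$ and one for each $j>J$. Their parameters are
\begin{align*}
s_0&=\rho,& n_0&=|\cp_0|,& B_0&=(1-2^{-\rho/2})^{-1},& \eta_0&=1/100,\\
s_j&=2^{j-1}/\log Q,& n_j&=\lceil2^j/b_j\rceil,& B_j&=2,& \eta_j&=2^{J-j}/100,
\end{align*}
and in both cases
\[
\Lambda_j=\frac2{s_j}\Big(n_j\log(2B_j^2)+\log\frac1{\eta_j}\Big).
\]
Let $\beta_j$ be the probability measure with density $s_je^{-s_jt}$ on $[0,\infty)$. It satisfies
\begin{equation}\label{eq:beta}
[t]*\beta_j\leq e^{s_jt}\beta_j\quad(t\geq0),\qquad\int e^{s_jt/2}\d\beta_j(t)=2 .
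\end{equation}
Let $\Gamma_j$ be the restriction of $\beta_j^{*n_j}$ to $[0,\Lambda_j]$, and let $\Gamma$ be the convolution of all the $\Gamma_j$. By \eqref{eq:beta} and Markov's inequality, $\|\Gamma_j\|\geq1-\eta_j$, so $\|\Gamma\|\geq1/2$. We have $\Lambda_0=o(\log M)$, and
\[
\sum_{j>J}\Lambda_j\ll\log Q\sum_{j>J}2^{-j}\Big(\frac{2^{j-J}}{(j-J)^2}+j-J\Big)\ll2^{-J}\log Q\leq c_0\delta\log M.
\]
Thus $\Gamma$ has the required support if $c_0$ is small enough.

Now let $q\leq Q$. For $j=0$ and for $j>J$, let $q_j$ be the largest divisor of $q$ composed of primes in $\cp_j$. Let $q_*$ be the remaining factor of $q$. We claim that $q_j$ is a product of $n_j$ pairwise coprime integers $v$, some perhaps equal to $1$, each satisfying
\begin{equation}\label{eq:block}
\kappa_v*\beta_j\geq0,\qquad\int\mathrm d\kappa_v\geq\frac1{B_j},\qquad\int e^{s_jt/2}\d|\kappa_v|(t)\leq B_j .
\end{equation}

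For $j=0$, take $v$ to be the power of a single prime $p\in\cp_0$ in $q$. By \eqref{eq:beta}, the positive measures $p^{-i\rho}[i\log p]*\beta_0$ decrease with $i$. The measure $\kappa_v*\beta_0$ is an initial sum of them with the signs $\chi(p)^i$, so it is positive. In the same way $\int\mathrm d\kappa_v\geq1-p^{-\rho}\geq1/B_0$. The last integral in \eqref{eq:block} is at most $\sum_{i\geq0}p^{-i\rho/2}\leq B_0$.

For $j>J$, the number $q_j$ has at most $2^j$ prime factors, so we can arrange that each $v$ has at most $b_j$ distinct prime factors. Since $p^{s_j}\leq e$ on $\cp_j$,
\[
\int e^{s_jt}\d\big|\kappa_v-[0]\big|(t)\leq\Big(1-\frac e{100\,b_j}\Big)^{-b_j}-1\leq\frac12.
\]
Together with \eqref{eq:beta}, this gives all three parts of \eqref{eq:block}. The claim is proved.

Put $P^{(j)}=\kappa_{q_j}*\beta_j^{*n_j}$ and $E^{(j)}=\kappa_{q_j}*\Gamma_j-P^{(j)}$. By \eqref{eq:block}, $P^{(j)}$ is positive and $\|P^{(j)}\|\geq B_j^{-n_j}$. Both $P^{(j)}$ and $|E^{(j)}|$ are at most $|\kappa_{q_j}|*\beta_j^{*n_j}$. The mass of this last measure on $(\Lambda_j,\infty)$ is at most
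\[
(2B_j)^{n_j}e^{-s_j\Lambda_j/2}=\eta_jB_j^{-n_j}\leq\eta_j\|P^{(j)}\|.
\]
Now $E^{(j)}$ is carried by $(\Lambda_j,\infty)$, while at least half of the mass of $P^{(j)}$ lies in $[0,\Lambda_j]$. So for nonnegative nonincreasing $\phi$,
\[
\int\phi\d|E^{(j)}|\leq\phi(\Lambda_j)\,\eta_j\|P^{(j)}\|\leq2\eta_j\int\phi\d P^{(j)}.
\]
In other words, $E^{(j)}\preceq2\eta_jP^{(j)}$.

Finally, every $p\mid q_*$ has $1/m(p)\leq\log p/(100\log Q)$. Hence
\[
\big\|\kappa_{q_*}-[0]\big\|\leq\prod_{p\mid q_*}\Big(1-\frac1{m(p)}\Big)^{-1}-1\leq\frac1{50},
\]
and so $\kappa_{q_*}-[0]\preceq\frac1{50}[0]$. The measure $\kappa_q*\Gamma$ is the convolution of $\kappa_{q_*}$ with all the measures $P^{(j)}+E^{(j)}$. Expand it, let $P_q$ be the convolution of the $P^{(j)}$, and let $E_q$ be the sum of the other terms. Then
\[
E_q\preceq\Big(\frac{51}{50}\prod_j(1+2\eta_j)-1\Big)P_q,
\]
and the coefficient is at most $e^{3/50}-1<1/10$.
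\end{proof}

Put $Y_t=M^{1-\delta/2}e^t$, so that $M^{1-\delta/2}\leq Y_t\leq M^{1-\delta/4}$ on the support of $\Gamma$. Our weight is
\[
w(n)=\sum_{d\mid n}\nu(d)\int\one_{\{d\leq Y_tM^{-3/4}\}}\,\frac d{Y_t}\,e^{-n/Y_t}\d\Gamma(t)\qquad(n\geq1).
\]
Note that $Y_tM^{-3/4}\geq M^{1/5}$ for all $t\geq0$.

\begin{proposition}\label{prop:weight}
For every irrational $x$, we have $\sum_{n\geq1}w(n)g(nx)\geq-O(Q^{-1/2})$.
\end{proposition}

\begin{proof}
By Dirichlet's theorem, $x=r/q+y$ with $(r,q)=1$, $q\leq M^{1/2}$ and $0<|y|\leq1/(qM^{1/2})$. The error term in Lemma~\ref{lem:ray} is $O(M^{-1/4})$ for every pair $(d,Y_t)$ that occurs in $w$. Hence the sum equals $T+O(M^{-1/4})$, where
\[
T=\sum_d\nu(d)\int\one_{\{d\leq Y_tM^{-3/4}\}}\frac{\chi(h)}h\Phi(hY_ty)\d\Gamma(t),\qquad h=\frac q{(q,d)}.
\]
If $q>Q$, then \eqref{eq:nu} gives
\[
|T|\leq\sum_d\nu(d)\frac{(q,d)}q\leq\frac1q\sum_{b\mid q}m(b)\leq\tau(q)q^{\rho-1}\ll Q^{-1/2}.
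\]

Suppose that $q\leq Q$. We show that $T\geq0$. Group the terms according to the least common multiple $v=dh$ of $d$ and $q$. Given a multiple $v$ of $q$, let $q'$ be the largest divisor of $q$ coprime to $v/q$. The integers $d$ belonging to $v$ are exactly $d=v/h$ with $h\mid q'$, and they satisfy $\nu(d)/h=\nu(v)/m(h)$. Since $hY_t=Y_{t+\log h}$, we get
\[
T=\sum_{v:\ q\mid v}\nu(v)\int\one_{\{v\leq Y_tM^{-3/4}\}}\Phi(Y_ty)\d(\kappa_{q'}*\Gamma)(t).
\]
The function $t\mapsto\Phi(Y_ty)$ is nonnegative and nonincreasing. Put $I(q')=\int\Phi(Y_ty)\d P_{q'}(t)\geq0$. By Lemma~\ref{lem:smooth}, the integral attached to $v$ is always at least $-\frac1{10}I(q')$. If $v\leq M^{1/5}$, the indicator is identically $1$, and the integral is at least $\frac9{10}I(q')$.

Fix a value of $q'$ that occurs, and let $q''$ be the product of the primes dividing $q/q'$. The corresponding $v$ are the numbers $qq''d'$ with $(d',q')=1$, and $\nu(v)$ is proportional to $\nu(d')$. Conditioning $\nu$ on coprimality to $q'$ just deletes the primes dividing $q'$ from a random integer. So by \eqref{eq:markov}, at least half of the $\nu$-mass of these $v$ comes from $v\leq Q^2M^{1/10}\leq M^{1/5}$. Each $q'$ therefore makes a nonnegative contribution to $T$.
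\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $d\leq Y$, then $\frac dY\sum_{n\geq1,\,d\mid n}e^{-n/Y}$ lies between $1/2$ and $1$, and the terms with $n>M$ contribute at most $2e^{-M/Y}$. By \eqref{eq:markov} and Lemma~\ref{lem:smooth},
\[
\sum_{n\geq1}w(n)\geq\frac18,\qquad\sum_{n>M}w(n)\leq2\exp(-M^{\delta/4}).
\]
Let $V=M^{1-3\delta/4}$. For $n\leq M$, \eqref{eq:nu} gives $w(n)\leq\tau(n)n^\rho M^{\delta/2-1}\leq1/V$. Form $A$ by including each $n\leq M$ independently with probability $Vw(n)$.

The discontinuities of the functions $f(nx)$ with $n\leq M$ cut $\RR/\ZZ$ into $O(M^2)$ open arcs. Choose an irrational point in each arc. Since $\Omega$ is open, the maximum defining $\Delta(A)$ is attained at one of these points, whatever $A$ is. By Hoeffding's inequality and a union bound, there is a choice of $A$ for which $N=|A|$, and the sums $\sum_{a\in A}f(ax)$ at all the chosen points, are within $M^{2/3}$ of their expectations. For large $M$ this gives $N\geq V/9\geq M^{1-\delta}$. Since $f=-g/3$, Proposition~\ref{prop:weight} gives
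\[
\Delta(A)\ll VQ^{-1/2}+M^{2/3}\ll NQ^{-1/2}.
\]
Thus $\Delta(A)\leq NM^{-c_0/(3J)}$ for large $M$, and $J\ll\log(1/\delta)$.
\end{proof}

\end{document}
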